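\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Kl}{\mathrm{Kl}_3}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[The exponent of distribution of $d_3$ to prime powers]
{A $p$-adic spacing estimate and the exponent of distribution of $d_3$ to prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11N37, 11L05, 11L07}

\begin{abstract}
We prove that the ternary divisor function has exponent of distribution
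$224/405=1/2+43/810$ to high powers of an arbitrary prime. Sharma's exponent
for prime powers is $1/2+1/30$. The main tool is a $p$-adic spacing estimate of
Robert--Sargos type for homogeneous functions of two variables whose Hessian is
allowed to degenerate.
\end{abstract}
\maketitle

\section{Introduction}

For coprime integers $a$ and $q\geq1$ put
\[
E(X;q,a)=\sum_{\substack{n\leq X\\ n\equiv a\ (q)}}d_3(n)
-\frac1{\phi(q)}\sum_{\substack{n\leq X\\ (n,q)=1}}d_3(n).
\]
One says that $d_3$ has \emph{exponent of distribution} $\theta$ on a set of
moduli if $E(X;q,a)\ll_{A,\epsilon}X/(q\log^AX)$ for all
$q\leq X^{\theta-\epsilon}$ in that set, uniformly in $a$. The conjectured value
is $\theta=1$. Deligne's bound gives $\theta=1/2$, and so does the generalised
Riemann hypothesis.

Friedlander and Iwaniec \cite{FI} were the first to pass this point, with
$\theta=1/2+1/230$. Heath-Brown \cite{HB} reached $1/2+1/82$. Fouvry, Kowalski
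and Michel \cite{FKM} reached $1/2+1/46$ for primes, and Xi \cite{Xi} reached
$1/2+1/34$ for smooth square-free moduli. Sharma \cite{Sh} then obtained
$1/2+1/30$ for all square-free moduli and for odd prime powers $p^\gamma$ with
$\gamma\geq28$. Recently Wang and Zhu \cite{WZ} obtained $1/2+7/458$ for the
convolution of $1$ with the coefficients of a cusp form, modulo powers of a fixed
odd prime. Larger exponents are available after averaging over $a$; see
\cite{AB}.

Let us recall where the value $1/2+1/30$ comes from. Write
\[
\Kl(n;q)=\frac1q\sum_{x_1x_2x_3\equiv n\ (q)}e\Big(\frac{x_1+x_2+x_3}{q}\Big),
\qquad (n,q)=1 .
\]
By Poisson summation, one needs a bound of the shape
\begin{equation}\label{dual}
\sum_{m_1\leq M_1}\sum_{m_2\leq M_2}\sum_{m_3\leq M_3}\Kl(am_1m_2m_3;q)\ll q^{1-\delta},
\qquad M_1M_2M_3=q^3/X .
\end{equation}
Suppose that $M_1=M_2=M_3=M$. In \cite{Sh} one groups $n=m_2m_3$, applies the
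Cauchy--Schwarz inequality and Poisson summation in $n$, and bounds each of the
resulting complete sums separately. This gives $M^{5/2}+M^2q^{1/4}$, and the
second term forces $M<q^{3/8}$, that is, $q<X^{8/15}$. We show that for prime
powers there is a large amount of cancellation between these complete sums.

\begin{theorem}\label{main}
For every $\epsilon>0$ there are $\delta>0$ and $\gamma_0$ with the following
property. Let $p$ be any prime, let $q=p^\gamma$ with $\gamma\geq\gamma_0$, and
let $(a,q)=1$. If
\[
q\leq X^{224/405-\epsilon},
\]
then
\[
\sum_{\substack{n\leq X\\ n\equiv a\ (q)}}d_3(n)
=\frac1{\phi(q)}\sum_{\substack{n\leq X\\ (n,q)=1}}d_3(n)+O(X^{1-\delta}/q).
\]
The implied constant depends on $\epsilon$ alone.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item We have $224/405=0.55308\ldots>1/2+1/19$, while $8/15=0.53333\ldots$. The
prime $p=2$ is allowed, and $p$ may grow with $X$.
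\item The archimedean counterpart of our problem is the distribution of $d_3$ in
intervals of length $X^{1-\theta}$. Kolesnik's bound
$\Delta_3(X)\ll X^{43/96+\epsilon}$ in the Piltz divisor problem \cite{Ko}
corresponds to $\theta=53/96=0.55208\ldots$.
\item The natural goal for this approach is $\theta=5/9=0.55555\ldots$, where the
diagonal term $M^{5/2}$ above reaches $q$. We fall short of it by $1/405$. We
also obtain nothing new for square-free moduli, and we have not computed
$\gamma_0$.
\end{itemize}

Theorem \ref{main} follows from one mean square estimate. We apply it with $m$
the \emph{longest} variable in \eqref{dual}, and it then covers all shapes
$(M_1,M_2,M_3)$. No automorphic input is needed.

\begin{theorem}\label{ms}
Let $\epsilon>0$, let $q=p^\gamma$ with $\gamma\geq\gamma_0(\epsilon)$, let
$p\nmid b$ and let $\alpha\in\mathbb R$. If $M,N\geq1$ satisfy $N\leq q^{178/224}$
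and $MN\leq q^{267/224}$, then
\[
\sideset{}{^*}\sum_{n\leq N}\Big|\sideset{}{^*}\sum_{m\leq M}e(\alpha m)\Kl(bmn;q)\Big|^2
\ll_\epsilon q^{181/224+\epsilon}\big(M+q^{89/224}\big).
\]
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item At the critical point $M=q^{89/224}$, $N=M^2$, the bound exceeds the
expected size $MN$ by a factor $q^{3/224+\epsilon}$.
\item The proof differences in $m$ and dualises $n$. It then differences and
dualises once more, in two variables. The phase is at that stage close to a
product $h^{-1/3}G^*(k_1,k_2)$ with $G^*$ homogeneous. H\"older's inequality
separates the two factors and leads to two spacing problems, both of which are
solved by Proposition \ref{spacing}.
\item The ideas have several sources. Multidimensional differencing is the
classical approach to the Piltz problem \cite{Ko,GK}. For $p$-adic stationary
phase and differencing see \cite{DF,Mi,BM}. The reduction to spacing problems
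follows Bombieri and Iwaniec \cite{BI} and Fouvry and Iwaniec \cite{FoI}. The
iteration of duality in Proposition \ref{spacing} is due, over the reals, to
Robert and Sargos \cite{RS}, and Huang \cite{Hu} developed it for hypersurfaces of
non-vanishing curvature.
\item We cannot assume that the curvature is non-zero. Our Hessian is essentially
the form $3s^2-8st+8t^2$, which is definite over $\mathbb R$ but isotropic over
$\Q_p$ when $p\equiv1,3\pmod 8$.
\end{itemize}

\begin{remark}[Notation]
A star restricts a sum to integers prime to $p$. A sum over a subset of $\Z_p^d$
runs over the points of $\Z^d$ in it. We write $|\cdot|_p$ for the $p$-adic
absolute value, and for the maximum norm of a vector or a matrix. Radii of balls
are powers of $p$. Constants implied by $\ll$ and $\asymp$ never depend on $p$.
The notation $A\lesssim B$ means that $|A|\leq p^{C(\epsilon)}q^{\epsilon}B$ for
every $\epsilon>0$. When $\gamma$ is large in terms of $\epsilon$, the factor
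$p^{C(\epsilon)}$ is at most $q^\epsilon$. Finally, $y\wedge z=y_1z_2-y_2z_1$.
\end{remark}

\section{Preliminaries}

\subsection{Poisson summation and $p$-adic powers}
Let $\psi$ be the character of $\Q_p/\Z_p$ with $\psi(\kappa)=e(\kappa)$ for
$\kappa\in\Z[1/p]$. Haar measure gives $\Z_p$ mass $1$. If $V$ is a Schwartz
function on $\mathbb R^d$ and $\Phi$ is locally constant on $\Z_p^d$, then Poisson
summation in residue classes reads
\begin{equation}\label{poisson}
\sum_{m\in\Z^d}V(m)\Phi(m)=\sum_{\kappa\in\Z[1/p]^d}\widehat V(-\kappa)
\int_{\Z_p^d}\Phi(z)\psi(-\kappa\cdot z)\,dz,
\end{equation}
where $\widehat V(\kappa)=\int V(y)e(-\kappa\cdot y)\,dy$. We fix an even Schwartz
function $W\geq0$ on $\mathbb R$ with $W\geq1$ on $[-1,1]$ and with $\widehat W$
supported in $[-1,1]$.

Put $\Lambda_k=1+p^k\Z_p$. For fixed non-zero $\tau\in\frac1{12}\Z$ and $k\geq4$,
the binomial series defines $v^\tau$ on $\Lambda_k$. This is a group isomorphism
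from $\Lambda_k$ onto $1+\tau p^k\Z_p$, and it multiplies distances by
$|\tau|_p\asymp1$.

Throughout, $c$ is a large absolute integer and $\Lambda=\Lambda_c$. A function on
a ball of radius at most $p^{1-c}$ is called \emph{tame} if it is the sum of its
Taylor series at each point, and the coefficients of degree $k$ have $p$-adic size
at most $C^{k+1}$. Here $C$ is an absolute constant, independent of $p$ and $c$.
Examples are the functions $(z/z_0)^\tau$ near a unit $z_0$, and their products.
For tame functions Taylor's formula holds with absolute implied constants. We
choose $c$ large in terms of these constants and of those in (A3) below. Factors
$p^{O(1)}$ may depend on $c$.

\subsection{Stationary phase}
We need the following standard formula (compare \cite{DF}) with uniformity in the
Hessian.

\begin{lemma}\label{sp}
There is an absolute constant $\rho_0>0$ with the following property. Let $f$ be
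tame on a ball $\cB\subset\Z_p^d$ of radius $\rho$, where $d\leq2$. Let $Q$ be a
symmetric matrix with $|Q|_p\ll1$ and $\lambda=|\det Q|_p>0$. Suppose that
$\rho\leq\rho_0\lambda$ and that $|f''-Q|_p\leq\rho_0\lambda$ on $\cB$. Then
$\nabla f$ is injective on $\cB$. If moreover $|x|_p\lambda\rho^2\geq1/\rho_0$, then
\[
\int_{\cB}\psi\big(x(f(z)-\xi\cdot z)\big)\,dz=
\begin{cases}
\omega\,\psi\big(x(f(z_\xi)-\xi\cdot z_\xi)\big)&\text{if }\xi=\nabla f(z_\xi),\ z_\xi\in\cB,\\
0&\text{if }\xi\notin\nabla f(\cB),
\end{cases}
\]
where
\[
\omega=\int_{|y|_p\leq\rho}\psi\big(\tfrac x2\,y^tQy\big)\,dy,\qquad
|\omega|=|x|_p^{-d/2}\lambda^{-1/2}.
\]
\end{lemma}

\begin{proof}
A map which differs from the identity by a contraction sends a ball isometrically
onto a ball of the same radius, and so preserves measure. As
$|Q^{-1}|_p\ll1/\lambda$, this applies to $Q^{-1}\nabla f$. Hence $\nabla f$ is
injective, and its image is compact and has measure $\lambda\rho^d$.

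Let $\xi=\nabla f(z_\xi)$. Write
$f(z_\xi+y)=f(z_\xi)+\xi\cdot y+\frac12y^tQ(y)y$, where $Q(y)$ is a symmetric
matrix of power series with $Q(0)=f''(z_\xi)$ and Lipschitz constant $O(1)$.
Define $R(y)=(Q^{-1}Q(y))^{1/2}$ by the binomial series. Then $R^tQ=QR$, so
$R^tQR=Q(y)$. Also $|R-I|_p\ll\rho_0$, and $R$ has Lipschitz constant
$O(1/\lambda)$. Thus $y\mapsto R(y)y$ differs from the identity by a contraction.
This change of variables gives the first case.

Next,
\[
|\omega|^2=\rho^d\int_{|y|_p\leq\rho,\ |xQy|_p\leq1/\rho}\psi\big(\tfrac x2\,y^tQy\big)\,dy .
\]
The condition $|xQy|_p\leq1/\rho$ implies $|y|_p\ll\rho_0\rho$. So the other
condition is redundant and the integrand equals $1$. It follows that
$|\omega|^2=|x|_p^{-d}\lambda^{-1}$.

By Plancherel's theorem the integral in the lemma, as a function of $\xi$, has
squared $L^2$-norm $|x|_p^{-d}\rho^d$. The set $\nabla f(\cB)$ accounts for all of
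this. By continuity the integral vanishes elsewhere.
\end{proof}

Note that $\omega$ does not change when $x$ or $Q$ is multiplied by the square of
a unit. As a first application we recover a known evaluation \cite{DF}.

\begin{lemma}\label{kl}
For $q=p^\gamma$ with $\gamma\geq3c$ and $p\nmid n$ we have
\[
\Kl(n;q)=\sum_{\zeta\in\Z_p,\ \zeta^3=n}\varepsilon(\zeta)\psi(3\zeta/q),
\]
where $|\varepsilon(\zeta)|\leq\sqrt3$, and $\varepsilon(\zeta)$ depends only on
$q$ and on $\zeta$ modulo squares of units.
\end{lemma}

\begin{proof}
We have $\Kl(n;q)=q\int\psi(f(z)/q)\,dz$, with $f=z_1+z_2+n/(z_1z_2)$ and $z$
running over pairs of units. Here $\det f''=3n^2/(z_1z_2)^4$. The critical points
are $(\zeta,\zeta)$ with $\zeta^3=n$, and there
$f''=\zeta^{-1}\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Apply
Lemma \ref{sp} on each ball of radius $p^{-c}$.
\end{proof}

\subsection{Homogeneous phases}
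Let $U_0=a_1\Lambda\times a_2\Lambda$, where $a_1,a_2$ are units. For a function
$G$ on $U_0$ put $D=\det G''$. We call $G$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $G$ is tame, and $G$, $\nabla G$, $G''$ have entries in $\Z_p$.
\item[(A2)] $G(vz)=v^\sigma G(z)$ for $v\in\Lambda$, where $\sigma=-1/2$ or $\sigma=-1/3$.
\item[(A3)] At each point, at least three of $|G|_p$, $|\partial_1G|_p$,
$|\partial_2G|_p$, $|D|_p$ are $\gg1$, and at least one of $|D|_p$,
$|\partial_2D|_p$ is $\gg1$.
\end{itemize}
For such $G$ we have $|\nabla G|_p\asymp1$, and $|D|_p$ is constant on
$\Lambda$-orbits. Euler's identities give
\begin{equation}\label{euler}
z\cdot\nabla G(z)=\sigma G(z),\qquad G''(z)z=(\sigma-1)\nabla G(z).
\end{equation}

\begin{lemma}\label{thin}
Let $G$ be admissible and $0<\lambda\leq1$. If $|D(z)|_p\leq\lambda$ and
$|D(z')|_p\leq\lambda$, then
\[
|z\wedge z'|_p\ll\lambda,\qquad |\nabla G(z)\wedge\nabla G(z')|_p\ll\lambda^2 .
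\]
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is smaller than the constant in (A3). After scaling
$z'$ by an element of $\Lambda$ we may also assume that $z_1'=z_1$. Then
$|\partial_2D(z)|_p\gg1$, so $|z'-z|_p\asymp|D(z')-D(z)|_p\leq\lambda$. This gives
the first claim. By Taylor's formula, $\nabla G(z')$ differs from
$\nabla G(z)+G''(z)(z'-z)$ by a vector of size $O(\lambda^2)$. By \eqref{euler},
\[
\nabla G(z)\wedge G''(z)(z'-z)=(\sigma-1)^{-1}D(z)\,(z\wedge z'),
\]
and the second claim follows.
\end{proof}

Let $\lambda=|D(z_0)|_p>0$, and let $\cB$ be the ball of radius $p^{-c}\lambda$
about $z_0$. We call $U=\Lambda\cB$ a \emph{sector of level $\lambda$}, and we put
$U^*=\nabla G(U)$. On $U$ we have $|D|_p=\lambda$. The sectors partition the set
where $D\neq0$, and by Lemma \ref{thin} there are $O(p^c)$ of each level.

We shall use a simple count. Suppose that both coordinates of $\xi_0\in\Z_p^2$
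have size $\asymp1$. Fixing $k_1$ first, we see that for all $\beta,K_1,K_2>0$
\begin{equation}\label{count}
\#\{k\in\Z^2:|k_i|\leq K_i,\ |k\wedge\xi_0|_p\ll\beta\}\ll(1+K_1)(1+\beta K_2).
\end{equation}
The same holds with $K_1$ and $K_2$ exchanged on the right. Let $u$ be a unit. By
Lemma \ref{thin}, the right side of \eqref{count} bounds the number of points of
$uU$ in this box if $\beta=\lambda$, and the number of points of $uU^*$ if
$\beta=\lambda^2$. For the latter statement, either $\lambda\gg1$ and it is
trivial, or both coordinates of $\nabla G(z_0)$ have size $\asymp1$ by (A3).

\begin{lemma}\label{duality}
Let $G$ be admissible and let $U$ be a sector of level $\lambda$. Then
$\nabla G:U\to U^*$ is a bijection. Denote its inverse by $\xi\mapsto z_\xi$, and put
\[
G^*(\xi)=\xi\cdot z_\xi-G(z_\xi)=(\sigma-1)G(z_\xi).
\]
The set $U^*$ is stable under $\Lambda_{c+2}$, and under this group $G^*$ is
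homogeneous of degree $\sigma/(\sigma-1)$. Let $T=|x|_p\geq p^{3c}\lambda^{-3}$,
and let $\Phi$ be constant on balls of radius at most $T^{-1/3}$. Then
\begin{align}
\int_U\Phi(z)\psi\big(x(G(z)-\xi\cdot z)\big)\,dz
&=\omega(x)1_{U^*}(\xi)\Phi(z_\xi)\psi(-xG^*(\xi)),\label{d1}\\
\int_{U^*}\psi\big(x(G^*(\xi)-\xi\cdot z)\big)\,d\xi
&=\omega^*(x)1_U(z)\psi(-xG(z)).\label{d2}
\end{align}
Here $|\omega(x)|=T^{-1}\lambda^{-1/2}$, $|\omega^*(x)|=T^{-1}\lambda^{1/2}$, and
$\omega(vx)=\omega(x)$ for $v\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\nabla G(vz)=\nabla G(z')$ with $z,z'\in\cB$ and $v\in\Lambda$. Since
$\nabla G(vz)=v^{\sigma-1}\nabla G(z)$ and $|\nabla G|_p\asymp1$, we have
$|v-1|_p\ll p^{-c}\lambda$. So $vz$ and $z'$ lie in a ball of radius
$O(p^{-c}\lambda)$ about $z_0$, and they are equal by Lemma \ref{sp}. The
statements about homogeneity follow from (A2), because $v^{\sigma-1}$ takes every
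value in $\Lambda_{c+2}$.

Let $\rho$ be the largest power of $p$ not exceeding $T^{-1/3}$. Then
$\rho\leq p^{-c}\lambda$ and $T\lambda\rho^2\geq p^{c-2}$. Cut $U$ into balls of
radius $\rho$. On a ball inside $v\cB$ apply Lemma \ref{sp} with
$Q=v^{\sigma-2}G''(z_0)$. As $v^{\sigma-2}$ is the square of a unit, $\omega$ is the
same for all the balls. This proves \eqref{d1}. Taking $\Phi=1$, inverting the
Fourier transform and conjugating, we get \eqref{d2} with
$\omega^*(x)=T^{-2}/\overline{\omega(x)}$.
\end{proof}

\section{A spacing estimate}

Let $G$ be admissible and let $U$ be a sector of level $\lambda$. Let $(\cU,F)$ be
one of the pairs $(U,G)$ and $(U^*,G^*)$. Define $\cN_{\cU}(M_1,M_2;t)$ to be the
maximum, over units $u$, of the number of pairs $m,m'\in\Z^2\cap u\,\cU$ with
\[
|m_i|,|m_i'|\leq M_i\quad(i=1,2),\qquad |F(m/u)-F(m'/u)|_p\leq1/t .
\]

\begin{proposition}\label{spacing}
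Let $M_1,M_2\geq1$ and $Y=M_1M_2$. For every $\epsilon>0$,
\[
\lambda\,\cN_U(M_1,M_2;Y)+\cN_{U^*}(M_1,M_2;Y)\leq p^{C(\epsilon)}Y^{1+\epsilon}.
\]
\end{proposition}

\begin{proof}
Let $\epsilon$ be small. Put $\ell(U)=\lambda$ and $\ell(U^*)=1$. Let
$\mathcal R(Y_0)$ be the supremum of
\begin{equation}\label{normalised}
\ell(\cU)\,\cN_{\cU}(M_1,M_2;Y)/Y
\end{equation}
over both pairs and all $M_1,M_2\geq1$ with $Y=M_1M_2\leq Y_0$. Trivially
$\mathcal R(Y_0)\leq81Y_0$. We shall prove that
\begin{equation}\label{rec}
\mathcal R(Y_0)\leq p^{C(\epsilon)}\big(Y_0^{2\epsilon}+\mathcal R(Y_0^{1-2\epsilon})\big).
\end{equation}
Iterating this $n$ times, where $(1-2\epsilon)^n\leq\epsilon$, and then using the
trivial bound gives the proposition with $2\epsilon$ in place of $\epsilon$.

To bound \eqref{normalised} we may assume that $Y^\epsilon\geq p^{c+4}$, since
otherwise the trivial bound is enough. Let $(\cU',F')$ be the other pair. Let
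$T_1$ be the largest power of $p$ not exceeding $Y^{1-\epsilon}$. We weaken the
congruence condition and detect it by characters. For a suitable unit $u$ this gives
\begin{equation}\label{detect}
\cN_{\cU}(M_1,M_2;Y)\leq\frac1{T_1}\int_{|x|_p\leq T_1}|S(x)|^2\,dx,
\end{equation}
where
\[
S(x)=\sum_{m\in u\,\cU}W(m_1/M_1)W(m_2/M_2)\psi(xF(m/u)).
\]

\emph{Small $x$.} By \eqref{count} and the decay of $W$ we have
$S(x)\ll\beta Y+Y^{1/2}$, where $\beta=\lambda$ for $\cU=U$ and $\beta=\lambda^2$
for $\cU=U^*$. In both cases $\ell(\cU)\beta^2\leq\lambda^3$. So the range
$|x|_p<p^{3c}\lambda^{-3}$ contributes to \eqref{normalised}
\[
\ll\frac{\ell(\cU)}{Y}\min\Big(1,\frac{p^{3c}}{\lambda^3T_1}\Big)(\beta^2Y^2+Y)
\leq p^{O(1)}Y^\epsilon .
\]

\emph{Large $x$.} Let $|x|_p=T$ with $p^{3c}\lambda^{-3}\leq T\leq T_1$, and put
$K_i=T/M_i$. By \eqref{poisson} and Lemma \ref{duality},
\[
|S(x)|^2=\frac{Y^2\ell(\cU')}{T^2\ell(\cU)}\,
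\Big|\sum_{k\in u_x\cU'}\widehat W(k_1/K_1)\widehat W(k_2/K_2)\psi(-xF'(k/u_x))\Big|^2,
\]
where $u_x=Tx/u$ is a unit. Let $x=x_0v$ run over a coset of $\Lambda_{c+2}$. The
set of $k$ is then fixed, and $xF'(k/u_x)=v^{1-\tau}x_0F'(k/u_{x_0})$, where $\tau$
is the degree of $F'$. We have $1-\tau\in\{3/2,4/3,2/3,3/4\}$, so $v^{1-\tau}$ is
uniformly distributed on a group containing $\Lambda_{c+4}$. When we open the
square and average over $v$, only pairs $k,k'$ with
$|F'(k/u_{x_0})-F'(k'/u_{x_0})|_p\leq p^{c+4}/T$ survive. Since $K_1K_2=T^2/Y$, the
range $|x|_p=T$ contributes to \eqref{normalised}
\begin{equation}\label{shell}
\ll\frac{T}{T_1}\cdot\frac{\ell(\cU')\,\cN_{\cU'}(K_1,K_2;Tp^{-c-4})}{K_1K_2}.
\end{equation}

Suppose first that $K_1,K_2\geq1$. We have
$K_1K_2\leq TY^{-\epsilon}\leq\min(Tp^{-c-4},Y^{1-2\epsilon})$. So \eqref{shell} is
at most $(T/T_1)\mathcal R(Y^{1-2\epsilon})$, and the sum over $T$ is geometric.

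Suppose instead that $K_1<1$, the case $K_2<1$ being symmetric. Then only vectors
with $k_1=0$ are counted. There are none if $\cU'=U$. If $\cU'=U^*$, then (A3)
shows that $|k_2|_p\asymp1$ and $|F'|_p\asymp1$ at these points. They therefore lie
in $p^{O(1)}$ orbits of $\Lambda_{c+2}$, and on each orbit
$|F'(v\xi)-F'(\xi)|_p\asymp|v-1|_p$. As $K_2\leq T$, each $k$ is paired with at most
$p^{O(1)}$ vectors $k'$. Hence the count in \eqref{shell} is at most
$p^{O(1)}K_2$, and \eqref{shell} is at most $p^{O(1)}M_1/T_1\leq p^{O(1)}Y^\epsilon$.
There are $O(\log Y)$ values of $T$, so \eqref{rec} follows.
\end{proof}

\section{Proof of Theorem \ref{ms}}

Put $Z=q^{1/224}$. As $\gamma$ is large, any fixed positive power of $Z$ exceeds
any given factor $p^{O(1)}$. Fix a real smooth function $V$ supported in $[-2,2]$
and equal to $1$ on $[-1,1]$.

Let $M'=\max(M,Z^{89})$. We insert the factor $V(m/M')$ and detect the condition
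$1\leq m\leq M$ by Fourier inversion. This changes $\alpha$ and costs a power of
$\log q$. By positivity we may then increase $N$ to $Z^{267}/M'$. Renaming $M'$ as
$M$, we have
\[
M\geq Z^{89},\qquad MN=Z^{267},\qquad N\geq1 .
\]
Next we split $m$ into classes $m_0\Lambda$ and $n$ into classes
$n_0\Lambda_{c-1}$. The cube roots of $bmn$ are
$\zeta_0(m/m_0)^{1/3}(n/n_0)^{1/3}$ with $\zeta_0^3=bm_0n_0$, and the factor
$\varepsilon(\zeta)$ in Lemma \ref{kl} depends only on $\zeta_0$. So it suffices to
prove, for $|x_0|_p\asymp q$, that
\begin{equation}\label{goal}
\Sigma:=\sum_{n\in n_0\Lambda_{c-1}}W\Big(\frac nN\Big)
\Big|\sum_{m\in m_0\Lambda}e(\alpha m)V\Big(\frac mM\Big)
\psi\Big(x_0\Big(\frac m{m_0}\Big)^{1/3}\Big(\frac n{n_0}\Big)^{1/3}\Big)\Big|^2
\lesssim MZ^{181}.
\end{equation}

By \eqref{poisson} and Lemma \ref{sp} the inner sum is $\ll Mq^{-1/2}(1+q/M)$.
Hence $\Sigma\ll Z^{491}/M+MZ^{43}$, which proves \eqref{goal} for $M\geq Z^{155}$.
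From now on $M\leq Z^{155}$.

\subsection{Cauchy--Schwarz and Poisson}
Let $A_0$ be the least power of $p$ with $A_0\geq MZ^{-86}$, so that $A_0\geq Z^3$.
Split $m$ into classes modulo $2A_0$, apply the Cauchy--Schwarz inequality to the
sum over the classes, and open the square. The diagonal contributes
$\ll A_0MN\lesssim MZ^{181}$.

The remaining pairs have the form $m\pm Aj$, where $A$ is a power of $p$ with
$A_0\leq A\leq2M$ and $p\nmid j$. We fix $A$ and a class $j\in j_0\Lambda$, and put
\[
J=M/A\leq Z^{86},\qquad U_0=m_0\Lambda\times j_0\Lambda .
\]
The pair carries the weight $e(2\alpha Aj)V_0(m/M,j/J)$, where
$V_0(y_1,y_2)=V(y_1+y_2)V(y_1-y_2)$. We have
\[
\Big(\frac{m+Aj}{m_0}\Big)^{1/3}-\Big(\frac{m-Aj}{m_0}\Big)^{1/3}=\frac{2Aj_0}{3m_0}\,\Delta,
\qquad \Delta=\frac j{j_0}\Big(\frac m{m_0}\Big)^{-2/3}\Theta\Big(\frac{Aj}m\Big),
\]
where $\Theta(y)=\frac3{2y}\big((1+y)^{1/3}-(1-y)^{1/3}\big)=1+\frac5{27}y^2+\cdots$.
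So the sum over $n$ is
\[
\sum_{n\in n_0\Lambda_{c-1}}W(n/N)\psi(x_1f(n)),\qquad
f(z)=3\Delta\,(z/n_0)^{1/3},\qquad x_1=\frac{2Aj_0x_0}{9m_0}.
\]
Put $q_1=|x_1|_p$. Then $q_1\asymp q/A\gg Z^{69}$.

Apply \eqref{poisson} and Lemma \ref{sp} with $Q=-2/(3n_0^2)$. The factor $\omega$
is independent of $m$ and $j$, and $|\omega|\asymp q_1^{-1/2}$. The group
$\Gamma=1+\frac23p^{c-1}\Z_p$ contains $\Delta$, so
$f'(z)=\Delta(z/n_0)^{-2/3}/n_0$ has image $n_0^{-1}\Gamma$. The frequencies which
occur are therefore $h/q_1$ with $h\in\Z\cap h_1\Gamma$, where $h_1=x_1q_1/n_0$ is a
unit. The stationary value of $x_1f(z)-hz/q_1$ is $2x_1(h/h_1)^{-1/2}g(m,j)$, where
\[
g(m,j)=\Delta^{3/2}=\Big(\frac j{j_0}\Big)^{3/2}\Big(\frac m{m_0}\Big)^{-1}
\Theta\Big(\frac{Aj}m\Big)^{3/2}.
\]
Finally we split $h$ into classes $h_0\Lambda_{c+1}$ and put
\[
w_h=(h/h_0)^{-1/3}\in\Lambda,\qquad
\cH=\{h\in\Z\cap h_0\Lambda_{c+1}:|h|\leq q_1/N\}.
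\]
Note that $\#\cH\leq2q_1/N$, and that $q_1/N\leq H$ for a number $H\asymp Z^{43}$.
We have reduced \eqref{goal} to the estimate
\begin{equation}\label{goal2}
A_0Nq_1^{-1/2}\,\Omega\lesssim MZ^{181},
\end{equation}
where, for some $x_2$ with $|x_2|_p\asymp q_1$,
\[
\Omega=\sum_{h\in\cH}\Big|\sum_{(m,j)\in U_0}e(2\alpha Aj)V_0\Big(\frac mM,\frac jJ\Big)
\psi\big(x_2w_h^{3/2}g(m,j)\big)\Big|.
\]

We have $|\partial_mg|_p\asymp|\partial_m^2g|_p\asymp1$. If we apply
\eqref{poisson} and Lemma \ref{sp} to the sum over $m$ alone, the zero frequency is
absent and we get the bound $O(q_1^{1/2})$. The left side of \eqref{goal2} is then
$\ll A_0Jq_1\ll Z^{310}$. This settles the case $M\geq Z^{129}$, and we assume
henceforth that
\begin{equation}\label{range}
Z^{89}\leq M\leq Z^{129}.
\end{equation}

\subsection{Differencing in two variables}
Let $P$ be the least power of $p$ with $P\geq Z^{69}$. Split $z=(m,j)$ into classes
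modulo $2P$, and apply the Cauchy--Schwarz inequality to the sums over $h$ and over
the classes. This gives
\begin{equation}\label{second}
\Omega^2\ll\frac{q_1}{N}P^2\sum_{\substack{r\in\Z^2\\ r_1\ll M/P,\ r_2\ll J/P}}|S(r)|,
\end{equation}
where
\[
S(r)=\sum_{h\in\cH}\sum_{z\in U_0}V_r\Big(\frac mM,\frac jJ\Big)
\psi\big(x_2w_h^{3/2}(g(z+Pr)-g(z-Pr))\big).
\]
Here $V_r$ is a product of two translates of $V_0$, so its support and derivatives
are bounded uniformly. The twist by $\alpha$ has disappeared.

\begin{lemma}\label{key}
Let $r\neq0$, and let $R$ be the largest power of $p$ dividing both $r_1$ and
$r_2$. Then $S(r)\lesssim RZ^{181}$.
\end{lemma}

Let us check that this is enough. The number of $r\neq0$ in \eqref{second} with a
given $R$ is $\ll\frac M{PR}(1+\frac J{P})\ll MZ^{-52}/R$. Also
$S(0)\ll HMJ\ll MZ^{129}$. So $\sum_r|S(r)|\lesssim MZ^{129}$, and
\[
\big(A_0Nq_1^{-1/2}\Omega\big)^2\lesssim A_0^2P^2MNZ^{129}
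\lesssim M^2Z^{-172+138+267+129}=M^2Z^{362}.
\]
This is \eqref{goal2}. The rest of the section proves Lemma \ref{key}.

\subsection{The new phase}
Write $r=Rr'$ and $G=8\,r'\cdot\nabla g$. The even terms cancel in Taylor's formula, so
\[
x_2\big(g(z+Pr)-g(z-Pr)\big)=x\big(G(z)+P^2E(z)\big),\qquad x=x_2PR/4,
\]
where $E$ is tame. Put $T=|x|_p$. Then
\begin{equation}\label{T}
T\asymp\frac{qJ}{MPR}\ll\frac{Z^{241}}M\leq Z^{152}.
\end{equation}

We claim that $G$ is admissible with $\sigma=-1/2$. Since $g$ is homogeneous of
degree $1/2$, (A2) holds. Let $g_0=(j/j_0)^{3/2}(m/m_0)^{-1}$, which is a unit. Then
$g-g_0$ is $A^2$ times a tame function. Put $s=r_2'/j$ and $t=r_1'/m$, so that
$\max(|s|_p,|t|_p)=1$. Up to errors of $p$-adic size $O(Z^{-6})$ we have
\begin{align*}
G&=g_0(12s-8t),& m\,\partial_mG&=g_0(-12s+16t),& j\,\partial_jG&=g_0(6s-12t),\\
m^2\partial_m^2G&=g_0(24s-48t),& mj\,\partial_m\partial_jG&=g_0(-6s+24t),&
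j^2\partial_j^2G&=g_0(-3s-6t),
\end{align*}
and hence
\[
D=-\frac{36g_0^2}{(mj)^2}(3s^2-8st+8t^2),\qquad
j\,\partial_jD=-\frac{36g_0^2}{(mj)^2}(8t^2-3s^2).
\]
This gives (A1). The five forms $3s-2t$, $3s-4t$, $s-2t$, $3s^2-8st+8t^2$ and
$8t^2-3s^2$ are pairwise coprime over $\Q$. Their resultants are fixed non-zero
integers, so no two of them are small at the same point, uniformly in $p$. This
gives (A3).

We record three consequences of \eqref{range} and \eqref{T}:
\begin{equation}\label{small}
HMJT^{-3/4}\lesssim R^{3/4}Z^{174},\qquad HJT^{1/4}\ll Z^{167},\qquad
H(M+T^{3/4})\ll Z^{172}.
\end{equation}
For the first, note that the left side is $\asymp HM^{7/4}J^{1/4}(PR/q)^{3/4}$. All
three are acceptable in Lemma \ref{key}. In particular, if $T<p^{12c}$ the trivial
bound $S(r)\ll HMJ$ suffices. So we assume that $T\geq p^{12c}$.

\subsection{Dualisation}
Partition $U_0$ into the set $U_\flat$ where $|D|_p<T^{-1/4}$ and the sectors of
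level $\lambda\geq T^{-1/4}$. There are $\lesssim1$ pieces, and each is stable under
$\Lambda$. Let $S_U$ be the contribution of a piece $U$ to $S(r)$. We apply
\eqref{poisson} and replace $z$ by $w_hz$ in the integral. Since $G$ has degree
$-1/2$, we obtain
\begin{equation}\label{SU}
S_U=MJ\sum_{\kappa\in\Z[1/p]^2}\widehat{V_r}(-M\kappa_1,-J\kappa_2)\sum_{h\in\cH}I_h(\kappa/x),
\end{equation}
where
\[
I_h(\xi)=\int_U\Phi_h(z)\psi\big(xw_h(G(z)-\xi\cdot z)\big)\,dz,\qquad
\Phi_h(z)=\psi\big(xP^2w_h^{3/2}E(w_hz)\big).
\]
As $T^{2/3}\ll Z^{102}$ and $P^2\geq Z^{138}$, the function $\Phi_h$ is constant on
balls of radius at most $T^{-1/3}$. We shall see in each case that $I_h(\xi)=0$
unless $\xi\in\Z_p^2$. Thus $\kappa=k/T$ with $k\in\Z^2$, and $\xi=k/u$, where $u=Tx$
is a unit. With a negligible error we may assume that
\[
|k_1|\leq K_1=q^\epsilon T/M,\qquad |k_2|\leq K_2=q^\epsilon T/J .
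\]

\subsubsection*{The degenerate piece}
Let $U=U_\flat$. Cut it into balls whose radius is the largest power of $p$ not
exceeding $p^{-c}T^{-1/2}$. On each ball $\Phi_h$ is constant and the phase is affine
modulo $\Z_p$. So only those $z$ with
\begin{equation}\label{near}
|\nabla G(z)-\xi|_p\leq p^{O(1)}T^{-1/2}
\end{equation}
contribute to $I_h(\xi)$. By Lemma \ref{thin}, $U_\flat$ has measure $O(T^{-1/4})$.
Since $\nabla G(vz)=v^{-3/2}\nabla G(z)$ and $|\nabla G|_p\asymp1$, condition
\eqref{near} holds on a proportion $\lesssim T^{-1/2}$ of each $\Lambda$-orbit. Hence
$I_h(\xi)\lesssim T^{-3/4}$.

Fix $z_0\in U_\flat$. If $I_h(\xi)\neq0$, then
$|k\wedge\nabla G(z_0)|_p\leq p^{O(1)}T^{-1/2}$ by \eqref{near} and Lemma \ref{thin}.
Both coordinates of $\nabla G(z_0)$ have size $\asymp1$ by (A3). So \eqref{count} gives
\[
S_{U_\flat}\lesssim HMJT^{-3/4}\Big(1+\frac TM\Big)\Big(1+\frac{T^{1/2}}J\Big)
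\leq H\big(MJT^{-3/4}+JT^{1/4}+M+T^{3/4}\big).
\]
This is acceptable by \eqref{small}.

\subsubsection*{The sectors}
Let $U$ have level $\lambda\geq T^{-1/4}$. Then $T\lambda^3\geq p^{3c}$, so
\eqref{d1} applies. Let $\cK$ be the set of $k\in\Z^2\cap uU^*$ with
$|k_i|\leq K_i$, and put $E_\xi(w)=w^{3/2}E(wz_\xi)$. Since
$\omega(xw_h)=\omega(x)$, we have, up to a negligible error,
\begin{equation}\label{SU2}
S_U\ll\frac{MJ}{T\lambda^{1/2}}\sum_{k\in\cK}
\Big|\sum_{h\in\cH}\psi\big(-xw_hG^*(\xi)+xP^2E_\xi(w_h)\big)\Big|,\qquad \xi=k/u .
\end{equation}
By \eqref{count},
\begin{equation}\label{K}
\#\cK\ll(1+K_1)(1+\lambda^2K_2).
\end{equation}
Estimating \eqref{SU2} trivially, we find that
\[
S_U\lesssim H\big(MJT^{-7/8}+JT^{1/8}+M+T\big).
\]
If $T\leq P^2$, then $HT\lesssim Z^{181}$ and Lemma \ref{key} follows. It remains
to treat \eqref{SU2} when $T>P^2$, and here we need cancellation in the sum over $h$.

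\subsection{H\"older's inequality}
Let $T>P^2\geq Z^{138}$. Then $K_1\geq1$ and $K_2\geq T^{1/4}$, because
$M\leq Z^{129}$ and $J\leq Z^{86}$. So \eqref{K} gives
\begin{equation}\label{K2}
\#\cK\ll\lambda K_1K_2 .
\end{equation}
Let $B$ be the least power of $p$ with $B\geq p^cT^{1/2}/P$. Then
$p^c\leq B\lesssim Z^7$. Split $\cH$ into its non-empty classes $\cH_i$ modulo $B$,
and let $\bar w_i$ be the value of $w_h$ at one element of $\cH_i$. For $h\in\cH_i$
we have $|w_h-\bar w_i|_p\leq(|3|_pB)^{-1}$. By the choice of $B$,
\[
xP^2E_\xi(w_h)\equiv xP^2\big(E_\xi(\bar w_i)+E_\xi'(\bar w_i)(w_h-\bar w_i)\big)\pmod{\Z_p}.
\]
The part of the inner sum in \eqref{SU2} with $h\in\cH_i$ therefore has absolute
value $|F_i(y_i(k))|$, where
\[
F_i(y)=\sum_{h\in\cH_i}\psi\big(xy(w_h-\bar w_i)\big),\qquad
y_i(k)=-G^*(\xi)+P^2E_\xi'(\bar w_i)\in\Z_p .
\]
Partition $\Z_p$ into the $O(T/B)$ balls $\cB$ of radius $|3|_pB/T$. The function
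$F_i$ is constant on each of them. Let $\nu_i(\cB)$ be the number of $k\in\cK$ with
$y_i(k)\in\cB$. By H\"older's inequality,
\begin{equation}\label{holder}
\sum_{k\in\cK}|F_i(y_i(k))|\ll(\#\cK)^{1/2}\Big(\sum_{\cB}\nu_i(\cB)^2\Big)^{1/4}
\Big(\frac TB\,\mathcal E_i\Big)^{1/4}.
\end{equation}
Here $\mathcal E_i=\int_{\Z_p}|F_i(y)|^4dy$ is the number of
$h,h',\tilde h,\tilde h'\in\cH_i$ with
\begin{equation}\label{energy}
|(w_{h'}-w_h)-(w_{\tilde h'}-w_{\tilde h})|_p\leq1/T .
\end{equation}

\subsection{The two spacing problems}
If $y_i(k)$ and $y_i(k')$ lie in the same ball, then
\[
|G^*(k/u)-G^*(k'/u)|_p\ll B/T+P^{-2}.
\]
By \eqref{T} we have $T/(MJ)\ll q/(M^2P)\leq Z^{-23}$, so
$K_1K_2\lesssim Z^{-23}T\ll Z^{129}$. Consequently
$K_1K_2(B/T+P^{-2})\lesssim Z^{-16}+Z^{-9}$. Proposition \ref{spacing} now gives
\begin{equation}\label{first}
\sum_{\cB}\nu_i(\cB)^2\leq\cN_{U^*}(K_1,K_2;K_1K_2)\lesssim K_1K_2 .
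\end{equation}

We next show that
\begin{equation}\label{secondsp}
\sum_i\mathcal E_i\lesssim H^2/B .
\end{equation}
We have $|w_{h'}-w_h|_p=|h'-h|_p/|3|_p$, and this is either $0$ or at least
$1/(2H)>1/T$. So \eqref{energy} forces $|h'-h|_p=|\tilde h'-\tilde h|_p$. The
solutions with $h'=h$ contribute $\sum_i(\#\cH_i)^2\ll H^2/B$.

In the other solutions $h'=h+Ll$ and $\tilde h'=\tilde h+L\tilde l$, where $L$ is a
power of $p$ with $B\leq L\leq2H$, and $l,\tilde l$ are prime to $p$ and at most
$2H/L$ in absolute value. Put
\[
G_L(h,l)=27L^{-1}(w_{h+Ll}-w_h).
\]
This function is homogeneous of degree $-1/3$, and it differs from $-9lw_h/h$ by $L$
times a tame function. So it is admissible on every set
$h_0\Lambda\times l_0\Lambda$ with $l_0$ a unit, and there $G_L$, its first
derivatives and its Hessian determinant all have size $\asymp1$. The pairs $(h,l)$
thus lie in $p^{O(1)}$ sectors of level $\asymp1$. As $2H^2\leq T$, condition
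\eqref{energy} implies
\[
|G_L(h,l)-G_L(\tilde h,\tilde l)|_p\leq L/T\leq(H\cdot2H/L)^{-1}.
\]
By the Cauchy--Schwarz inequality we may assume, at the cost of $p^{O(1)}$, that
both pairs lie in the same sector. Proposition \ref{spacing} then bounds the number
of solutions by $\lesssim H^2/L$. Summing over $L$ proves \eqref{secondsp}.

\subsection{Conclusion}
There are at most $B$ classes $\cH_i$. So \eqref{secondsp} and H\"older's
inequality give
\[
\sum_i(T\mathcal E_i/B)^{1/4}\lesssim(TBH^2)^{1/4}.
\]
We insert this, \eqref{K2}, \eqref{holder} and \eqref{first} into \eqref{SU2}. The
powers of $\lambda$ cancel, and we obtain
\[
S_U\lesssim\frac{MJ}{T}\Big(\frac{T^2}{MJ}\Big)^{3/4}(TBH^2)^{1/4}
\lesssim(MJ)^{1/4}T^{7/8}H^{1/2}P^{-1/4}.
\]
Now use $J\leq Z^{86}$, $T\ll Z^{241}/M$, $H\ll Z^{43}$, $P\geq Z^{69}$ and
$M\geq Z^{89}$. This gives
\[
|S_U|^8\lesssim M^{-5}Z^{172+1687+172-138}\leq Z^{1893-445}=Z^{8\cdot181}.
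\]
Lemma \ref{key} follows, and with it Theorem \ref{ms}. \qed

\section{The application: Proof of Theorem \ref{main}}

We may assume that $\epsilon<1/2$. Put $\eta=\epsilon/20$. Let $f$ be a smooth
function on $[0,\infty)$ which equals $1$ on $[0,1]$, vanishes beyond
$1+X^{-\eta}$, and satisfies $f^{(j)}\ll_jX^{j\eta}$. By the divisor bound,
replacing the condition $n\leq X$ by the weight $f(n/X)$ changes $E(X;q,a)$ by
$O(X^{1-\eta+o(1)}/q)$.

Write $n=n_1n_2n_3$ and insert a smooth dyadic partition of unity $V(n_i/X_i)$ in
each variable, where $V$ is now supported in $[1/2,2]$. Put $X'=X_1X_2X_3\ll X$. The
triples with $X'\leq X^{1-\eta}$ again contribute $O(X^{1-\eta+o(1)}/q)$. For the
others we remove $f$ by Mellin inversion on the line $\Re s=1/\log X$. The Mellin
transform has $L^1$-norm $O(\log X)$ on this line, and the range $|s|>X^{2\eta}$ is
negligible.

Every non-principal character modulo $q$ is a primitive character modulo some
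$d\mid q$ with $d>1$. With $V_s(y)=V(y)y^{-s}$, it therefore suffices to bound
\[
E_d=\frac1{\phi(q)}\sum_{\substack{\chi\ (d)\\ \text{primitive}}}\bar\chi(a)
\prod_{i=1}^3\sum_n\chi(n)V_s(n/X_i)
\]
for $|s|\leq X^{2\eta}$ and $X'>X^{1-\eta}$. Poisson summation gives
\[
\sum_n\chi(n)V_s(n/X_i)=\frac{X_i\tau(\chi)}d\sum_{m}\bar\chi(m)\widehat{V_s}(mX_i/d),
\]
where $\tau(\chi)$ is the Gauss sum. The terms with $|m|>M_i=X^{3\eta}d/X_i$ are
negligible, so we may assume that each $M_i\geq1$. Since
$d^{405/224}\leq X^{1-\epsilon}$, the product $Y=M_1M_2M_3$ satisfies
\begin{equation}\label{Y}
1\leq Y\leq d^3X^{10\eta-1}\leq d^{267/224}X^{-\epsilon/2}.
\end{equation}
In particular $d\geq X^{1/4}\geq p^{\gamma/4}$, so $d$ is a high power of $p$ and
Theorem \ref{ms} applies to it.

The Gauss sums of imprimitive characters modulo $d$ vanish. Hence the sum of
$\tau(\chi)^3\bar\chi(t)$ over primitive $\chi$ equals $\phi(d)\,d\,\Kl(t;d)$ for
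$p\nmid t$. Up to a negligible error we obtain
\[
E_d=\frac{X'}{qd}\,\mathcal T,\qquad
\mathcal T=\sideset{}{^*}\sum_{|m_i|\leq M_i}\Kl(am_1m_2m_3;d)
\prod_{i=1}^3\widehat{V_s}(m_iX_i/d).
\]
By symmetry let $M_1$ be the largest of the $M_i$, and put $N=M_2M_3\leq Y^{2/3}$.
Separate the signs of the $m_i$ and group $n=|m_2m_3|$. The coefficient of $n$ is
$O(d(n))$, where $d(n)$ is the number of divisors. Write
\[
\widehat{V_s}(m_1X_1/d)=\int V_s(y)e(-m_1yX_1/d)\,dy
\]
and take the integral outside, so that $m_1$ carries only a linear phase. By
\eqref{Y} the pair $(M_1,N)$ satisfies the hypotheses of Theorem \ref{ms}. We apply
the Cauchy--Schwarz inequality and that theorem, with $\epsilon/200$ in place of
$\epsilon$, and get
\[
|\mathcal T|^2\ll X^{\epsilon/100}d^{181/224}\big(Y+Y^{2/3}d^{89/224}\big)
\ll d^2X^{\epsilon/100-\epsilon/3}.
\]
Thus $E_d\ll X^{1-\epsilon/7}/q$. Summing over $d$ and over the dyadic triples, and
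including the earlier errors, we conclude that
\[
E(X;q,a)\ll_\epsilon X^{1-\epsilon/21}/q .
\]
This proves Theorem \ref{main}. \qed

\end{document}
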